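\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\hF}{\widehat{F}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Annular and toroidal fillings]
{A short proof of the Lee--Teragaito theorem on annular and toroidal Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Teragaito proved that a hyperbolic $3$-manifold with an annular and a toroidal Dehn filling at distance three is bounded by at most three tori.
We give a shorter proof, valid for every distance at least three, which needs neither an enumeration of graphs nor an analysis of Klein bottles.
The new step is a count of parallel disk faces. It shows that each of the two intersection graphs has a label belonging to no Scharlemann cycle.
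\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a compact, connected, orientable $3$-manifold $M$ and a torus component $T_0$ of $\partial M$.
We take $M$ to be hyperbolic, so that it has no essential sphere, disk, annulus or torus. Boundary components of higher genus are allowed.
Filling $T_0$ along a slope $\gamma$ produces $M(\gamma)=M\cup V_\gamma$, in which $\gamma$ is the meridian of the solid torus $V_\gamma$.
The filling is \textit{annular} when $M(\gamma)$ has an essential annulus, and \textit{toroidal} when it has an essential torus.
The \textit{distance} $\Delta(\alpha,\beta)$ is the geometric intersection number of the slopes $\alpha$ and $\beta$.

By work of Gordon \cite{Go1}, an annular filling and a toroidal filling are at distance at most five.
Gordon and Wu \cite{GW1} found that only three manifolds allow distance four or five, each having two boundary tori.
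The magic manifold, with three boundary tori, allows distance three.
In \cite{Go2}, Gordon wrote $\Delta^k(A,T)$ for the largest such distance among manifolds bounded by $k$ tori, and showed by examples that $\Delta^k(A,T)\ge 2$ for $k\ge 4$.
Lee and Teragaito \cite{LT} determined this number by proving the case $\Delta(\alpha,\beta)=3$ of the following theorem.
Our aim is to give a simpler proof.

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be slopes on a boundary torus $T_0$ of a hyperbolic $3$-manifold $M$, with $M(\alpha)$ annular, $M(\beta)$ toroidal and $\Delta(\alpha,\beta)\ge 3$.
Then $\partial M$ consists of tori, and there are at most three of them.
Consequently $\Delta^k(A,T)=2$ for all $k\ge 4$.
\end{theorem}

The only earlier proof we know is the one in \cite{LT}.
It treats separately the cases where the annulus has one or two punctures and where the torus has one, two or four, often by listing the possible graphs.
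It also carries out a second analysis for punctured Klein bottles.
Here the only exceptional situation is that every label of a graph belongs to a Scharlemann cycle, and this is excluded by counting disk faces that are parallel on a tubed surface.
Apart from the standard construction of the graphs, the proof of the boundary assertion quotes only the theorems in Lemma \ref{lem:irr}, which make the two fillings irreducible and boundary-irreducible. The proof in \cite{LT} starts from the same point.

Several ideas are borrowed.
From \cite{LT} we take the use of disk faces to bound $\partial M$, the idea of forcing $x$-faces to have at least four sides, and the plan of the last section.
That an $x$-face contains a Scharlemann cycle is due to Hayashi and Motegi \cite{HM}.
The faces surrounding such cycles were studied by Hoffman \cite{Ho} and by Lee, Oh and Teragaito \cite{LOT}. Lemma \ref{lem:cluster} is a version of the cluster construction in \cite{LOT}, and the annulus case of Proposition \ref{prop:xface} is essentially \cite[Theorem 4.5]{LOT}.
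Lemma \ref{lem:strings} and the exclusion of extended Scharlemann cycles, which is contained in Lemma \ref{lem:onestring}, go back to Gordon and Luecke \cite{GL} and Wu \cite{Wu}.
We prove all of these statements in the form we need.

Section \ref{sec:pre} introduces the graphs and describes the two sides of a surface in the presence of a Scharlemann cycle.
Section \ref{sec:xface} treats the $x$-faces of both graphs together.
Section \ref{sec:all} contains the count of parallel faces, and Section \ref{sec:generic} completes the proof with Euler's formula.

\section{Preliminaries}\label{sec:pre}

From now on $\Delta=\Delta(\alpha,\beta)\ge 3$, and we suppose that $\partial M$ has either four or more components or a component of genus at least two.

\begin{lemma}\label{lem:irr}
Neither $M(\alpha)$ nor $M(\beta)$ has an essential sphere or disk.
\end{lemma}

\begin{proof}
The total genus of $\partial M$ is at least three, so $H_2(M,\partial M-T_0)\ne 0$.
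Under this condition, Wu \cite[Theorems 4.1 and 4.6]{Wu} proved that a reducible filling is within distance one of any annular or toroidal filling, and that a boundary-reducible filling is within distance one of any toroidal filling.
By \cite[Theorem 0.1]{GW2}, a boundary-reducible filling is within distance two of any annular filling.
\end{proof}

We recall the intersection graphs from \cite{CGLS} and \cite[Section 2]{GW1}.
Choose an essential annulus $\hS\subset M(\alpha)$ meeting $V_\alpha$ in successive meridian disks $u_1,\dots,u_s$, and an essential torus $\hT\subset M(\beta)$ meeting $V_\beta$ in successive meridian disks $v_1,\dots,v_t$, with $s$ and $t$ as small as possible. Both numbers are positive.
The surfaces $S=\hS\cap M$ and $T=\hT\cap M$ can be placed so that their boundaries meet minimally and no component of $S\cap T$ cuts off a disk from either.
The arcs of $S\cap T$ are the edges of a graph $G_S\subset\hS$ with vertices $u_i$ and of a graph $G_T\subset\hT$ with vertices $v_j$.
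A point of $\partial u_i\cap\partial v_j$ has \textit{label} $j$ in $G_S$ and label $i$ in $G_T$. Around each vertex, the labels occur in cyclic order $\Delta$ times.

Two vertices of a graph are \textit{parallel} if the core of the filling torus crosses them with the same sign.
An edge is \textit{positive} if its ends lie on parallel vertices, and \textit{negative} otherwise.
The \textit{parity rule} says that each edge is positive in exactly one of the two graphs.
In particular, the two labels of a positive edge are different.

To discuss both fillings at once, let $K_\gamma$ be the core of $V_\gamma$, and write
\[
(N,K,\hF,n,G,m)=(M(\alpha),K_\alpha,\hS,s,G_T,t)\quad\text{or}\quad(M(\beta),K_\beta,\hT,t,G_S,s).
\]
Thus $G$ is the graph on the surface \textit{other} than $\hF$. It has $m$ vertices and $\Delta mn/2$ edges.
Our standing assumption reads:
\begin{equation}\label{eq:big}
\partial N\text{ is not a union of at most two tori.}
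\end{equation}
The labels of $G$ name the disks $w_i$ ($i\in\Z/n$) in which $\hF$ meets the filling torus.
These disks cut that solid torus into \textit{strings} $H_i$, where $H_i$ runs from $w_i$ to $w_{i+1}$.

A disk face of $G$ has at least two sides, and its interior misses $\hF$.
Its boundary alternates between edges, which lie in $\hF$, and \textit{corners}, each of which runs once along a string.
Two successive corners run in the same direction along $K$ exactly when the edge between them is positive.
The \textit{vector} of the face records the signed number of its corners on each string.
A \textit{Scharlemann face} is a disk face whose edges are positive and whose corners lie on one string $H_i$. Its boundary is a Scharlemann cycle, and its labels $i$, $i+1$ are called \textit{$S$-labels} of $G$.
By the parity rule, both ends of $H_i$ then meet $\hF$ from the same side.

Let $J$ be a non-empty set of strings all of whose ends meet $\hF$ from the same side.
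Remove their end disks from $\hF$ to get $F_J$, and add the tubes around the strings to get a surface $\Sigma_J$.
If $f_1,\dots,f_r$ are disk faces with all corners on $J$, their boundaries are disjoint simple closed curves in $\Sigma_J$.
Their vectors give the intersection numbers with the meridians of the tubes. Hence, if the curves together separate $\Sigma_J$, the vectors are linearly dependent.

\begin{lemma}\label{lem:rect}
Suppose that no edge of $f_1,\dots,f_r$ cuts off a disk from $F_J$. This holds, for example, if these edges are positive, or if every $w_i$ is an end of a string in $J$.
Then no $\partial f_i$ bounds a disk in $\Sigma_J$.
If $r\ge2$ and the curves $\partial f_i$ are mutually parallel, they lie in an annulus bounded by two of them, which the ends of the tubes cut into rectangles. Each rectangle meets each $\partial f_i$ in one edge or one corner.
For positive edges, the same holds after $\partial\Sigma_J$ is capped off with disks.
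\end{lemma}

\begin{proof}
Otherwise the ends of the tubes meet the disk, or the annulus between two consecutive curves, in an inessential arc.
An outermost such arc cuts off a disk along a single edge or a single corner, and both are impossible.
\end{proof}

Now let $r=|J|$, and let $Y$ be a regular neighborhood of the union of $\hF$, $J$ and the $f_i$, taken on the given side of $\hF$.
The frontier of $Y$ consists of $\hF$ and the surface $F'$ obtained from $\Sigma_J$ by \textit{surgery} along the $f_i$.
We have $\chi(F')=0$ and $|F'\cap K|=n-2r$.
The boundary curves of $F'$ are parallel to those of $\hF$, so $F'$ has no disk component, and any annulus component is incompressible.
An annulus or torus component of $F'$ is inessential if it is homeomorphic to $\hF$, by the minimality of $n$. It is also inessential if it misses $K$, since $M$ is hyperbolic.

By Lemma \ref{lem:irr}, an inessential torus or an inessential incompressible annulus cuts off a \textit{trivial piece} of $N$.
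By this we mean a product region between the surface and part of $\partial N$, a solid torus in $\operatorname{Int}N$, or a submanifold of a ball in $\operatorname{Int}N$.
No trivial piece contains $\hF$.
So if all components of $F'$ are inessential annuli or tori, the union of $Y$ with their trivial pieces is a submanifold with frontier $\hF$.

\begin{lemma}\label{lem:sides}
Suppose that $G$ has a Scharlemann face $\sigma$. Let $F_\sigma$ be the result of tubing $\hF$ along its string and doing surgery along $\sigma$.
\begin{itemize}
\item[(1)] No disk in $\hF$ contains the edges of $\sigma$ and the two disks $w_i$ that they join.
\item[(2)] $\hF$ separates $N$ into a \textup{white} side $W\supset\sigma$ and a \textup{black} side $B$.
The surface $F_\sigma$ is homeomorphic to $\hF$, and it is boundary parallel if and only if $W$ meets $\partial N$.
\item[(3)] If $r$ black disk faces have all their corners on a set $J$ of $r$ black strings, then their boundaries together separate $\Sigma_J$.
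In particular, every Scharlemann face is white.
\item[(4)] If $\hF$ is a torus and surgery along the faces in \textup{(3)} gives exactly two tori, then both are boundary parallel and $W$ meets $\partial N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A neighborhood of the union of such a disk, the string and $\sigma$ would be a punctured lens space, whereas $N$ is irreducible and has boundary.

(2) The vector of $\sigma$ is non-zero, so $F_\sigma$ is connected, and hence homeomorphic to $\hF$.
Let $W$ be the union of the corresponding $Y$ and the trivial piece of $F_\sigma$.
If $\hF$ is an annulus, $W\cap\partial N$ is an annulus bounded by $\partial\hF$. If $\hF$ is a torus, $W\cap\partial N$ is one torus or empty, according as $F_\sigma$ is boundary parallel or not.

(3) Otherwise $F'$ is connected, and the description just given applies to $B\cap\partial N$ as well. This contradicts \eqref{eq:big}.

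(4) The two tori and $F_\sigma$ cut off three trivial pieces, which together contain $\partial N$. By \eqref{eq:big}, all three are product regions.
\end{proof}

\begin{lemma}\label{lem:strings}
At most two strings carry Scharlemann faces.
Only one does if $W$ meets $\partial N$, and in particular if $\hF$ is an annulus.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_k$, $k\ge2$, be Scharlemann faces on different strings, where $\sigma_i$ has $\ell_i\ge2$ sides.
These strings are white, hence disjoint.
By Lemma \ref{lem:sides}(1), the edges and end disks belonging to the $\sigma_i$ lie in disjoint essential annuli $A_i\subset\hF$.
Let $Z_i$ be a regular neighborhood in $W$ of the union of $A_i$, $\sigma_i$ and its string.
The frontier of $Z_i$ in $W$ is an annulus with boundary $\partial A_i$, and killing its core in $\pi_1Z_i$ leaves $\Z/\ell_i$.

Up to a collar, $U=\operatorname{cl}(W-Z_1)$ is the trivial piece of $F_{\sigma_1}$.
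Killing the fundamental group of $U-(Z_2\cup\dots\cup Z_k)$ gives a surjection
\[
\pi_1U\longrightarrow \Z/\ell_2*\dots*\Z/\ell_k
\]
which is trivial on loops in $U\cap\partial N$.
So $U$ is not a product region.
Nor does it lie in a ball, since it contains $A_2$.
Therefore $U$ is a solid torus missing $\partial N$, and $k=2$.
\end{proof}

\section{$x$-faces}\label{sec:xface}

An \textit{$x$-edge} is an edge having $x$ as one of its labels.
An \textit{$x$-face} of $G$ is a disk face of the graph formed by all the vertices and the positive $x$-edges.

In the next two lemmas, $D$ is an $x$-face which is not a Scharlemann face.
We shift the labels so that $x=0$, and index the strings by $0,\dots,n-1$.
We regard $D$ as a polygon, cutting it open where it touches itself.
Its corners lie on parallel vertices. So all edges in $D$ are positive, and $D$ can be oriented so that the labels increase along every corner.
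The edges inside $D$ divide it into disk faces of $G$, whose dual graph is a tree.
No Scharlemann face in $D$ has the label $x$, for otherwise all its edges would be sides of $D$.
Writing $|f|$ for the number of sides of $f$, we have $\sum_{f\subset D}(|f|-2)=|D|-2$.
Thus, if $|D|\le3$, all faces in $D$ are bigons except for at most one triangle.

\begin{lemma}\label{lem:cluster}
The dual tree of $D$ has a subtree $C$, consisting of black faces and at least one Scharlemann face, with the following properties.
\begin{itemize}
\item[(1)] All neighbors of a Scharlemann face of $C$ belong to $C$.
\item[(2)] Around a black face of $C$, the string indices of successive corners never increase, except across an edge shared with a Scharlemann face of $C$.
If that face lies on $H_j$, the index passes from $j-1$ to $j+1$.
\item[(3)] Some black face of $C$ has exactly one such edge.
\end{itemize}
\end{lemma}

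\begin{proof}
No edge inside $D$ has the label $x$.
Along each corner of $D$ we can therefore read the labels as increasing integers in $[0,n]$, with $x$ read as $0$ at the start of a corner and as $n$ at its end.
As we go around a face in $D$, the label rises by one along each corner, and strictly rises or falls along each edge.
It falls along a side of $D$, since a side begins at $n$ or ends at $0$.
The total change is zero, so a face has no rising edge if and only if it is a Scharlemann face.

An edge inside $D$ rises in one of its two faces and falls in the other. Direct its dual edge toward the latter.
Now contract all dual edges incident to Scharlemann faces.
The resulting directed tree has a sink. Let $C$ be the subtree contracted to it.
Then (1) holds, and every rising edge of a face of $C$ is shared with a Scharlemann face of $C$.
So $C$ contains a Scharlemann face, and its other faces are black by Lemma \ref{lem:sides}(3).
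A falling edge leads from a corner on $H_i$ to a corner of index at most $i$, which gives (2).
A Scharlemann face has at least two neighbors, so any leaf of $C$ satisfies (3).
\end{proof}

\begin{lemma}\label{lem:onestring}
If all Scharlemann faces of $C$ lie on one string $H_j$, then $\hF$ is a torus, $W$ meets $\partial N$, and $|D|\ge4$.
\end{lemma}

\begin{proof}
Put $J=\{H_{j-1},H_{j+1}\}$ and $\Sigma=\Sigma_J$, and fix a Scharlemann face $\sigma$ of $C$, with $\ell$ sides.
By Lemma \ref{lem:cluster}(2), each black face of $C$ has corners on both strings of $J$ and on no others.
Consider the boundary curves of these faces.
Each has non-zero vector, so it is non-separating in $\Sigma$. Any two together separate $\Sigma$, by Lemma \ref{lem:sides}(3).
By Lemma \ref{lem:cluster}(3), one of them has just one edge joining $w_j$ to $w_{j+1}$.
If they were all parallel, a single rectangle of Lemma \ref{lem:rect} would therefore contain all edges of $\sigma$, contrary to Lemma \ref{lem:sides}(1).
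So they are not all parallel.

If $\hF$ is a torus, choose black faces $f,f'$ of $C$ with non-parallel boundaries.
Surgery on the genus three surface $\Sigma$ along $f$ and $f'$ gives two tori.
By Lemma \ref{lem:sides}(4), both are boundary parallel and $W$ meets $\partial N$.

It remains to exclude a torus with $|D|\le3$, and an annulus.
In each case we find black faces $f,f'$ whose boundaries cut off a subsurface $\Sigma_0\subset\Sigma$ such that:
\begin{itemize}
\item[(a)] $\Sigma_0\cup f\cup f'$ is homeomorphic to $\hF$ and is boundary parallel;
\item[(b)] $\Sigma_0$ contains the edges of $\sigma$, together with one arc of $\partial w_j$ and one arc of $\partial w_{j+1}$ which cover all their endpoints.
\end{itemize}

Suppose that $\hF$ is a torus and $|D|\le3$.
Some black face of $C$ is a bigon, with vector $(1,1)$.
A black triangle of $C$ would have the independent vector $(2,1)$ or $(1,2)$, so there is none.
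Hence $C$ consists of $\sigma$ and $\ell\le3$ black bigons.
Take $f,f'$ as above, and let $\Sigma_0$ be a side of $\partial f\cup\partial f'$, chosen to contain the boundary of the third bigon if there is one.
It meets each of $\partial w_j$ and $\partial w_{j+1}$ in one arc, so (a) and (b) hold.

Suppose that $\hF$ is an annulus.
Cap off $\Sigma$ with two disks to get a closed surface of genus two.
In such a surface, two non-separating curves which together separate are parallel.
So all our curves lie in an annulus bounded by two of them, $\partial f$ and $\partial f'$. Let $\Sigma_0$ be the part of this annulus lying in $\Sigma$.
As before, one rectangle contains all edges of $\sigma$, which gives (b).
The annulus contains a cap, because the curves are not all parallel in $\Sigma$.
It then contains both caps, because $\Sigma_0\cup f\cup f'$ cannot be a disk.
Thus $\Sigma_0\cup f\cup f'$ is an annulus, and (a) follows from the minimality of $n$.

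In either case, let $P\subset B$ be the product region given by (a).
Push it slightly off $\hF$ and the strings of $J$, except along the edges and the two arcs in (b).
Its frontier meets $K$ at most $n-4$ times.
Let $Z$ be a regular neighborhood of $P\cup H_j\cup\sigma$.
It is obtained from $P$ by adding a $1$-handle, and then a $2$-handle which runs over the $1$-handle $\ell$ times in one direction.
So the frontier of $Z$ is homeomorphic to $\hF$, and it meets $K$ at most $n-2$ times. If it is an annulus, it is incompressible, since its boundary is parallel to $\partial\hF$.
By minimality, either $Z$ or its complement is a trivial piece.
But $Z$ meets $\partial N$ and $H_1(Z,Z\cap\partial N)\cong\Z/\ell\ne0$, so $Z$ is not trivial.
The complement is not trivial either, by \eqref{eq:big}.
\end{proof}

\begin{proposition}\label{prop:xface}
If an $x$-face $D$ of $G$ is not a Scharlemann face, then $\hF$ is a torus, $x$ is not an $S$-label, and $|D|\ge4$.
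\end{proposition}

\begin{proof}
By Lemma \ref{lem:strings}, the Scharlemann faces of $C$ lie on one or two strings.
In both cases, Lemmas \ref{lem:strings} and \ref{lem:onestring} show that $\hF$ is a torus and that no further string carries a Scharlemann face.
Since no Scharlemann face in $D$ has the label $x$, it is not an $S$-label.

Suppose that $|D|\le3$. By Lemma \ref{lem:onestring} there are two strings, so some black face of $C$ is adjacent to Scharlemann faces on both.
By Lemma \ref{lem:cluster}(2), this face is a triangle, with corners on $H_i$, $H_{i+2}$, $H_{i+4}$ for some $i$.
The two adjacent Scharlemann faces are bigons, and beyond each of them lies a black bigon.
The three black faces have the linearly independent vectors $(1,1,1)$, $(1,1,0)$ and $(0,1,1)$.
This contradicts Lemma \ref{lem:sides}(3).
\end{proof}

By Euler's formula, a graph with $m$ vertices and $E$ edges in an annulus or a torus has at least $E-m$ disk faces.

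\begin{lemma}\label{lem:count}
Suppose that $\hF$ is an annulus or that $x$ is an $S$-label.
Then $G$ has at most $2m$ positive $x$-edges, and any $m+1$ of them include all the edges of some Scharlemann face.
\end{lemma}

\begin{proof}
Let there be $E$ positive $x$-edges and $q$ $x$-faces, so that $E\le m+q$.
By Proposition \ref{prop:xface}, the $x$-faces are Scharlemann faces.
They are all white, so no two share an edge.
Hence $2q\le E$, which gives $E\le2m$.
A set of positive $x$-edges which omits an edge of every $x$-face has at most $E-q\le m$ members.
\end{proof}

\section{Case where every label is an $S$-label}\label{sec:all}

Suppose that every label of $G$ is an $S$-label.
By Lemma \ref{lem:strings}, either $n=2$, or else $\hF$ is a torus, $n=4$ and $W$ misses $\partial N$.
We rule out these possibilities.

Let $\Sigma_B$ and $\Sigma_W$ be the results of tubing $\hF$ along all black strings and along all white strings, respectively. Both miss $K$.
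Let $G$ have $E$ edges, $d_B$ black disk faces and $d_W$ white disk faces.
Every edge has one black side and one white side, so $d_W\le E/2$.
Since $E\ge 3mn/2$, Euler's formula gives
\begin{equation}\label{eq:faces}
d_B+d_W\ge E-m,\qquad d_B\ge \frac E2-m\ge\Bigl(\frac{3n}4-1\Bigr)m>0.
\end{equation}

\begin{lemma}\label{lem:GT}
Some label of $G_T$ is not an $S$-label.
Any family of parallel positive edges of $G_T$ has fewer than $s$ members.
\end{lemma}

\begin{proof}
If the first assertion fails, then $s=2$, and there is a black disk face by \eqref{eq:faces}.
Its boundary separates the twice-punctured torus $\Sigma_B$ and bounds no disk there, by Lemmas \ref{lem:sides}(3) and \ref{lem:rect}.
Surgery thus gives an annulus and a torus, both missing $K$.
So $B\cap\partial N$ consists of an annulus and at most one torus, while $W\cap\partial N$ is an annulus.
This contradicts \eqref{eq:big}.

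Let $y$ be a label of $G_T$ which is not an $S$-label.
A family of $s$ consecutive parallel positive edges has the label $y$ at each of its two ends, on different edges by the parity rule.
These two edges bound a $y$-face, contrary to Proposition \ref{prop:xface}.
\end{proof}

In the next three lemmas, $G=G_S$ and all its labels are $S$-labels.
Two disk faces of the same color are in the same \textit{class} if their boundaries are parallel in the tubed surface $\Sigma$ of that color.
A face, or its class, is \textit{separating} if its boundary separates $\Sigma$.
A separating face has vector zero, so it has at least two negative edges.

\begin{lemma}\label{lem:class}
\begin{itemize}
\item[(1)] Every class has at most $s$ members, and a separating class has fewer than $s$.
\item[(2)] Let $f$ be a non-separating disk face. Suppose that the boundary of every other disk face of its color bounds a disk in the surface obtained from $\Sigma$ by surgery along $f$.
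Then the disk faces of this color form the class of $f$ and at most one other class, which is separating.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:rect}, corresponding edges of the faces in a class are parallel in $G_T$.
If the faces have a negative edge, the parity rule and Lemma \ref{lem:GT} show that there are fewer than $s$ of them.
Otherwise, a set of corresponding edges consists of positive $x$-edges of $G_S$, for some $x$, and lies in a disk in $\hT$ together with its end vertices.
By Lemmas \ref{lem:sides}(1) and \ref{lem:count}, it has at most $s$ members.

(2) By Lemma \ref{lem:rect}, each of the disks contains one or both of the copies of $f$ created by the surgery.
In the first case its boundary is parallel to $\partial f$ in $\Sigma$.
In the second case its boundary separates $\Sigma$. Any two disks of the second kind are nested, so their boundaries are parallel in $\Sigma$.
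\end{proof}

\begin{lemma}\label{lem:t4}
$t\ne4$.
\end{lemma}

\begin{proof}
Let $t=4$, so that $W$ misses $\partial N$.
Since $E\ge 6s$, \eqref{eq:faces} gives $d_B\ge E/3\ge2s$.
In particular, some black disk face $f$ has at most three sides.

Suppose that its vector is zero.
Then $f$ is a bigon with both corners on one string $H$, and its edges are loops of $G_T$.
A disk in $\hT$ cut off by a loop would contain another vertex, and with it the edges of a Scharlemann face, contrary to Lemma \ref{lem:sides}(1).
So Lemma \ref{lem:rect} applies with $J=\{H\}$, and by Lemma \ref{lem:sides}(3), surgery on $\Sigma_{\{H\}}$ along $f$ gives two tori.
This contradicts Lemma \ref{lem:sides}(4).

Hence $f$ is non-separating.
Let $f'$ be any other black disk face.
By Lemma \ref{lem:sides}(3) and (4), surgery on $\Sigma_B$ along $f$ and $f'$ gives two components, which are not both tori.
Their Euler characteristics sum to zero, so one is a sphere.
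Thus $f$ satisfies the hypothesis of Lemma \ref{lem:class}(2), and Lemma \ref{lem:class}(1) gives $d_B<2s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:t2}
$t\ne2$.
\end{lemma}

\begin{proof}
Let $t=2$.
By Lemma \ref{lem:sides}(3), all black disk faces are separating.
Disjoint essential separating curves in a genus two surface are parallel, so these faces form one class, and $0<d_B<s$.
Fix a Scharlemann face $\sigma$.
By Lemma \ref{lem:sides}(4) and (2), surgery along any black disk face gives two boundary parallel tori, and $F_\sigma$ is boundary parallel as well.
In particular $F_\sigma$ is incompressible, so Lemma \ref{lem:class}(2) applies to $\sigma$.

Give an edge the weight $1/2-1/|g|$ if it lies on a white disk face $g$, and the weight $1/2$ otherwise.
The weights are non-negative. By \eqref{eq:faces} and $E\ge3s$, their sum is
\[
\frac E2-d_W\le d_B+s-\frac E2\le d_B-\frac s2<\frac{d_B}2 .
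\]
So the edges of some black disk face $f$ have total weight less than $1/2$.
Every edge of $f$ then lies on a white disk face.
Moreover, $f$ has two negative edges, and one of them has weight less than $1/4$, so it lies on a white disk face $g$ with $|g|\le3$.
Having a negative edge, $g$ is not in the class of $\sigma$.
Hence $g$ is separating, so it is a bigon, and every white disk face is in the class of $\sigma$ or of $g$.

The edges of $g$ are a loop at $v_1$ and a loop at $v_2$.
Both are essential in $\hT$, for otherwise one of them would cut off a disk from $T$.
They cut $T$ into two annuli, which lie on opposite sides of $\partial g$ in $\Sigma_W$.
So $\partial\sigma$ misses one of these annuli. Let $\lambda$ be its core.
Every edge of $f$ is parallel in $T$ to an edge of $\sigma$ or of $g$, so we can choose $\lambda$ disjoint from $\partial f$ too.

Now the essential curve $\lambda\subset\hT$ can be pushed onto $F_\sigma$ on the white side, and onto one of the two tori obtained from $f$ on the black side.
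The product regions of these tori miss $V_\beta$.
Extending $\lambda$ across both regions gives an incompressible annulus in $M$ joining two different components of $\partial M$.
This is impossible, since $M$ is hyperbolic.
\end{proof}

Lemmas \ref{lem:GT}, \ref{lem:t4} and \ref{lem:t2} together prove the following.

\begin{proposition}\label{prop:label}
Each of $G_S$ and $G_T$ has a label which is not an $S$-label. \qed
\end{proposition}

\section{Generic case}\label{sec:generic}

Fix a label $x$ of $G_S$ which is not an $S$-label.
By Proposition \ref{prop:xface}, every $x$-face of $G_S$ has at least four sides.
Call $u_i$ an \textit{$S$-vertex} if $i$ is an $S$-label of $G_T$.
By Lemma \ref{lem:strings}, either there are no $S$-vertices, or there are exactly two and they are joined by a negative edge.

The negative edges at $u_i$ are the positive $i$-edges of $G_T$.
So Lemma \ref{lem:count} shows that an $S$-vertex has at most $2t$ endpoints of negative edges, and that any other vertex has at most $t$ (compare \cite[Lemmas 5.2 and 5.3]{LT}).
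In particular, every vertex has at least $t$ endpoints of positive edges.

Collapse the two boundary circles of $\hS$ to points $p$ and $p'$, obtaining a sphere.
Let $G_S^+$ be the graph formed by all vertices and all positive edges of $G_S$.

\begin{lemma}\label{lem:extremal}
Let $\Lambda$ be a component of $G_S^+$. Suppose that one complementary region $\Omega$ of $\Lambda$ contains $p$ and all vertices not in $\Lambda$.
Then $p'\notin\Omega$, and $\Lambda$ has only one vertex, which is an $S$-vertex.
\end{lemma}

\begin{proof}
Let $\Lambda$ have $V$ vertices, and let the disk $\Omega$ have $L$ corners.
Form a graph $\Gamma$ from the vertices of $\Lambda$, its $x$-edges, a new vertex at $p$, and $L$ \textit{spokes} in $\Omega$ joining $p$ to the corners.
If $\Lambda$ has $E_x$ $x$-edges, then $\Gamma$ has $E=E_x+L$ edges.

The label $x$ occurs at least $3V$ times on the vertices of $\Lambda$.
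Exactly $E_x$ of these occurrences are on positive edges.
The others are on negative edges, and so lie inside corners of $\Omega$.
A corner containing two of them contains at least $t+1$ endpoints of negative edges, and a corner containing three would contain at least $2t+1$.
Also, $\Lambda$ has at most one $S$-vertex.
Hence each corner contains at most one occurrence, except that one corner at an $S$-vertex may contain two.
Thus
\begin{equation}\label{eq:lower}
E\ge3V-1,\quad\text{with equality only if $\Lambda$ has an $S$-vertex.}
\end{equation}

Consider a disk face of $\Gamma$ not containing $p'$.
If it has no corner at $p$, it misses $\Omega$, so it is an $x$-face of $G_S$ and has at least four sides.
If it has a corner at $p$, it has at least three sides. Indeed, if its only sides were the two spokes at that corner, the side of $\Omega$ between them would be a loop cutting off a disk from $S$.
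Let $d$ be the number of disk faces of $\Gamma$. Euler's formula gives $d\ge E-V+1$, and therefore
\[
2E\ge3(d-1)+1\ge3(E-V)+1 .
\]
So $E\le3V-1$, and equality holds here and in \eqref{eq:lower}.
It follows that $\Lambda$ has an $S$-vertex, that $p'$ lies in a monogon of $\Gamma$, and that every other face is a triangle bounded by two spokes and one $x$-edge.
In particular, $p'\notin\Omega$.

There are $L$ triangles, so $2E_x=L+1$. With $E_x+L=3V-1$, this gives $E_x=V$.
Every other edge of $\Lambda$ either lies in the monogon, or lies in a triangle and is parallel in $G_S$ to its $x$-edge.
So the $x$-edges form a connected graph, which must be a tree together with one loop.
If $V\ge2$, some vertex $u$ meets just one $x$-edge of $\Lambda$, and that edge is not a loop.
All positive edges at $u$ are then parallel to it, and there are at least $t$ of them.
But $t$ consecutive parallel positive edges include two $x$-edges, by the parity rule.
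Hence $V=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that some component of $G_S^+$ has $p$ and $p'$ in the same complementary region $\Omega$, and choose it so that $\Omega$ is maximal.
Then $\Omega$ contains all other components, contrary to Lemma \ref{lem:extremal}.

So every component separates $p$ from $p'$, and the components are linearly ordered between these points.
Lemma \ref{lem:extremal} applies to the last component and, with $p$ and $p'$ exchanged, to the first.
Each of them is therefore a single $S$-vertex with loops.
Since $S$-vertices exist, there are two of them, so the first and last components are different.
The two $S$-vertices are joined by an edge of $G_S$, so no component lies between them.
Thus $s=2$ and both labels of $G_T$ are $S$-labels, contrary to Proposition \ref{prop:label}.

This proves that $\partial M$ consists of at most three tori.
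Hence $\Delta^k(A,T)\le2$ for $k\ge4$, and Gordon's examples \cite[Section 5]{Go2} give equality.
\end{proof}

\end{document}
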